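\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[subsubsection]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Hk}{Hk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
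\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}

\begin{document}

\title[The Drinfeld--Wang form for shtukas]{On the Drinfeld--Wang bilinear form on the cohomology of stacks of shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group and $\Delta$ the diagonal of the stack of $G$-bundles on a curve over a finite field. Drinfeld and Wang (for $SL(2)$) and Wang (in general) proved that the trace of Frobenius on $\Delta_*\overline{\mathbb Q}_l$ is the kernel of a bilinear form on unramified automorphic functions, built from constant terms and inverse intertwining operators. Automorphic functions are the cohomology of the stack of shtukas without legs. We extend the theorem to shtukas with any number of legs and any Satake coefficients. More precisely, we compute the Lefschetz--Verdier class of $\Delta_*\overline{\mathbb Q}_l$ on the square of the stack of shtukas. It is an explicit combination of the diagonal and of cycles attached to the proper parabolic subgroups.
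\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some notation}

\subsubsection{}
Fix a smooth projective geometrically connected curve $X$ over $k=\mathbb F_q$, with adeles $\bA$ and integral adeles $O$. Fix a split connected reductive group $G$ over $k$, a Borel subgroup $B$, and a split maximal torus $T\subset B$. The letter $P=MU$ denotes a standard parabolic subgroup, and $P^-=MU^-$ is its opposite. Let $A_M$ be the maximal central torus of $M$ and $a_P:=\dim A_M$. For each $P$ we fix a cocharacter $\theta$ of $A_M$ which is positive on the roots of $U$.

Put $K:=G(O)$ and $K_M:=M(O)$. Haar measures on adelic groups give volume $1$ to the integral points. Sheaves have coefficients in $\Lambda:=\overline{\mathbb Q}_l$, where $l\nmid q$. Functors are derived, and $\omega$ is the dualizing complex.

\subsubsection{Shtukas}
Let $I$ be a finite set and $V$ a finite-dimensional representation of $\check G^I$. Let $(x_i)\in X^I(\Omega)$ be a geometric generic point, with $\Omega$ algebraically closed; the $x_i$ are the \emph{legs}. Stacks defined over $k$ are tacitly base changed to $\Omega$, and $\Fr$ is their $\Omega$-linear Frobenius endomorphism.

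The Hecke stack $\Hk$ classifies $G$-bundles $E,E'$ with an isomorphism $\beta$ away from the legs. Let $h_1,h_2:\Hk\to\Bun_G$ send such a triple to $E$ and $E'$. Let $\cS$ be the Satake complex of $V$, normalized to be perverse on the fibers of $h_2$, and let $\cS^\vee$ be its Verdier dual relative to $h_2$. We replace $\Hk$ by the support of $\cS$, so that $h_2$ is proper. The stack of shtukas $\Sht$ is the pullback of $\Hk$ along $(\id,\Fr):\Bun_G\to\Bun_G\times\Bun_G$. Set
\[
\cA_V:=H^*_c(\Sht,\cS),\qquad \cA'_V:=H^*_c(\Sht,\cS^\vee).
\]
These spaces carry the intersection pairing $\B_{naive}:\cA_V\times\cA'_V\to\Lambda$. If $I=\emptyset$ and $V=\Lambda$, both are the space of compactly supported unramified automorphic functions, and $\B_{naive}$ is the integral of the product.

\subsection{Subject of this article}
For $m\in M(\bA)$ put
\begin{equation}\label{e:c}
c_P(m):=\int_{U^-(\bA)\times U(\bA)}1_K(u^-mu)\,du^-du .
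\end{equation}
This is the Gindikin--Karpelevich function: up to normalization, convolution with $c_P$ is the unramified intertwining operator. It has a convolution inverse $r_P$ (Subsect.~\ref{ss:r}).

Xue \cite{X} defined constant term maps $\CT_P$ from the cohomology of $G$-shtukas to that of $M$-shtukas. We study the bilinear form on $\cA_V\times\cA'_V$ given by
\begin{equation}\label{e:B}
\B(f_1,f_2):=\sum_P(-1)^{a_P}\sum_{\lambda}r_P(\lambda)\,\langle T_\lambda\CT_P f_1,\CT_{P^-}f_2\rangle_M .
\end{equation}
Here $\lambda$ runs through $K_M\backslash M(\bA)/K_M$, $T_\lambda$ is the Hecke operator, and $\langle\ ,\ \rangle_M$ is the intersection pairing for $M$. The normalizations, and the finiteness of the sum, are explained in Sections~\ref{s:rec} and \ref{s:cycles}. The term $P=G$ is $(-1)^{a_G}\B_{naive}$, and the other terms vanish if $f_1$ is cuspidal. For $I=\emptyset$ one gets the form of \cite{DW,W} on $K$-invariant functions.

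\subsection{Motivation and the main theorem}

\subsubsection{No legs}
Let $\Delta:\Bun_G\to\Bun_G\times\Bun_G$ be the diagonal. For $I=\emptyset$, the kernel of $\B$ is the function given by the traces of Frobenius on the stalks of $\Delta_*\Lambda$. This is \cite[Theorem~1.3.4]{DW} for $G=SL(2)$, and \cite[Theorem~1.2.4]{W} for all split $G$. The complex $\Delta_*\Lambda$ has more structure than this function records: it is compatible with Hecke modifications at variable points. As a result, it defines a pairing for every $I$ and $V$.

\subsubsection{The class $b$}\label{sss:b}
Evaluation gives a morphism $u_0:h_{2*}(\cS\otimes\cS^\vee)\to\Lambda$. Consider $\Hk\times\Hk$ as a correspondence on $\Bun_G\times\Bun_G$, and keep the notation $h_1,h_2$ for its projections. Restricting to the diagonal of $\Hk\times\Hk$ and applying $u_0$, we get
\begin{equation}\label{e:u}
h_{2*}\bigl(h_1^*\Delta_*\Lambda\otimes(\cS\boxtimes\cS^\vee)\bigr)\longrightarrow\Delta_*h_{2*}(\cS\otimes\cS^\vee)\longrightarrow\Delta_*\Lambda .
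\end{equation}
The Lefschetz--Verdier trace of \eqref{e:u} composed with Frobenius is a morphism
\[
b:\cS\boxtimes\cS^\vee\longrightarrow\omega_{\Sht\times\Sht};
\]
we recall its definition in Subsect.~\ref{ss:trace}. For $I=\emptyset$ it is the trace function of $\Delta_*\Lambda$ (Remark~\ref{r:nolegs}).

In Section~\ref{s:cycles} we define stacks $\cZ_{P,\lambda}$, which classify a $P$-shtuka, a $P^-$-shtuka, and an isogeny of type $\lambda$ between their $M$-shtukas. Each carries a cycle class $[\cZ_{P,\lambda}]$ and maps to $\Sht\times\Sht$. Here is our main result.

\begin{thm}\label{t:main}
For any split reductive $G$, any $I$ and any $V$, the class $b$ is the direct image of the locally finite sum
\begin{equation}\label{e:cycle}
\sum_P(-1)^{a_P}\sum_\lambda r_P(\lambda)\,[\cZ_{P,\lambda}].
\end{equation}
For all $f_1\in\cA_V$ and $f_2\in\cA'_V$ one has
\begin{equation}\label{e:main}
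\B(f_1,f_2)=\int_{\Sht\times\Sht}b\,(f_1\boxtimes f_2).
\end{equation}
\end{thm}

The proof is completed in Subsect.~\ref{ss:end}.

\begin{ex}
Let $G=SL(2)$. The local factor of $c_B$ at $v$ has generating series $(1-t)/(1-q_vt)$. So $r_B$ is supported on effective divisors $D$, and $r_B(D)=\prod_{v\in D}(1-q_v)$. For $I=\emptyset$, formula \eqref{e:cycle} is Schieder's formula \cite{S1}, quoted as (1.2)--(1.3) in \cite{DW}.
\end{ex}

\begin{ex}
Let $G=GL(2)$, $|I|=2$, and let $V$ be the external product of the standard representation and its dual. Then $\Sht$ is Drinfeld's surface. The class $b$ is minus the diagonal, plus a weighted sum of products of two horospherical curves.
\end{ex}

\begin{rem}\label{r:legs}
The theorem determines the pairing at every position of the legs. Indeed, the definition of $b$ makes sense over $X^I$ (Remark~\ref{r:family}). It gives a pairing of the cohomology sheaves of shtukas with values in the constant sheaf on $X^I$. The value of such a pairing on two germs equals its value on their images in the generic stalk, which is given by \eqref{e:main}. The same observation shows that $\B$ is Galois invariant.

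We do not compute the class on the total space over $X^I$, which may contain further terms lying over special positions of the legs. As in the two theorems being generalized, there is no level structure.
\end{rem}

\subsection{Structure of the article}
Section~\ref{s:rec} contains recollections. In Section~\ref{s:cycles} we express $\B$ through the cycles $[\cZ_{P,\lambda}]$, which reduces \eqref{e:main} to \eqref{e:cycle}. Section~\ref{s:traces} collects the facts on traces that we need.

With legs, the Grothendieck trace formula no longer computes $b$. After compactifying $\Delta$, one meets fixed loci of positive dimension. Their points are not rational, the complex is singular along them, and the Hecke correspondence may be ramified there. In Section~\ref{s:stalks} we identify the stalk at such a point \emph{canonically} with the stalk at a rational point. In Section~\ref{s:proof} we cut the correspondence down to one with an isolated fixed point, and show that it is contracting near a suitable thickening of that point.

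\subsection{Relation with earlier work}
The closest results are those of \cite{DW,W}. They rest on Schieder's study \cite{S1,S2} of the Drinfeld--Lafforgue--Vinberg compactification. Proposition~\ref{p:stalk} is due to Schieder and Wang. We include a proof in our normalization, which uses Schieder's local models and a Radon transform identity of the kind found in \cite{SW}. Lemma~\ref{l:versal} is a variant of the comparison of global and formal models in \cite{BNS}. The D-module conjecture of \cite[Appendix~C]{DW} was proved by L.~Chen \cite{C}; we do not use it.

The idea of producing cycles on shtukas as Frobenius-twisted traces comes from Feng, Yun and Zhang \cite{FYZ}. The diagonal cycle, which is the term $P=G$ of \eqref{e:cycle}, is studied by Z.~Wang in \cite{ZW}. Our tool for computing local terms is a theorem of Varshavsky \cite{V2}.

\section{Recollections on the Vinberg monoid and the constant term}\label{s:rec}

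All our constructions are additive in $V$, and distinct summands of $V$ are orthogonal for the evaluation map. So \emph{we assume from now on that $V$ is irreducible}, with highest weight $\mu$.

\subsection{The Vinberg monoid}\label{ss:vin}
Let $S$ be the spectrum of the monoid algebra of those characters of $T$ which are non-negative rational combinations of simple roots. It is a normal toric monoid with a homomorphism $\jmath:T\to S$. Its $T$-orbits are those of the idempotents $s_P:=\lim_{\epsilon\to0}\jmath(\theta(\epsilon))$. The stabilizer of $s_P$ is $A_M$. Let $S_P\subset S$ be the union of the orbits of the $s_Q$ with $Q\supset P$; it is open.

The simple roots define a finite morphism from $S$ to the usual base of the Vinberg monoid. Let $\fX\to S$ be the pullback of that monoid. We use the following standard properties; see \cite[Appendix~D]{DG2} and \cite[Appendix~C]{W}.

(a) $\fX$ is an affine monoid whose fiber over $1$ is $G$. The torus $T$ acts on $\fX$ by central multiplications $z\star(-)$, compatibly with its action on $S$. Hence $\fX\times_ST=G\times T$.

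(b) There is a multiplicative section $\sigma:S\to\fX$ with $\sigma(\jmath(z))=z\star z^{-1}$. Its orbit map $G\times G\times S\to\fX$ is smooth. The image $\fX^\bullet$ is the \emph{nondegenerate locus}. The action of $T$ on $\fX^\bullet$ is free, and the quotient is projective.

(c) The stabilizer of the idempotent $e_P:=\sigma(s_P)$ is $H:=P\times_MP^-$. Thus $Ue_P=e_P=e_PU^-$, and $e_P$ commutes with $M$. Put $\bX_P:=Ge_PG$.

It follows, fiber by fiber, that $(u^-,m,u,s)\mapsto u^-m\,\sigma(s)u$ is an open embedding of $U^-\times M\times U\times S_P$ into $\fX^\bullet$. Let $\fX^P$ be its image.

\subsection{The function $r_P$}\label{ss:r}
Let $M^+$ be the monoid of $m\in M(\bA)$ with $me_P\in\fX(O)$. The following facts are standard (cf.\ \cite[Sects.~2--3]{W}). Every $G$-dominant character of $M$ takes integral values on $M^+$. The degree of the divisor of $\det(m,\operatorname{Lie}U)$ grades $M^+$ by non-negative integers. Each degree contains finitely many $K_M$-double cosets, and degree $0$ is $K_M$.

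So the $K_M$-bi-invariant functions on $M^+$ form a complete graded algebra under convolution. The function $c_P$ belongs to it, because $e_P(u^-mu)e_P=me_P$. Also $c_P(1)=1$. We define $r_P$ to be the inverse of $c_P$ in this algebra.

By the Iwasawa decomposition, $m\mapsto me_P$ identifies $K_M\backslash M(\bA)/K_M$ with $K\backslash\bX_P(\bA)/K$. We use this to regard bi-invariant functions on $M(\bA)$ as functions on $\bX_P(\bA)$.

\begin{lem}\label{l:radon}
Let $m\in M(\bA)$. All integrals below are over $U^-(\bA)\times U(\bA)$.

(i) If $\phi$ is bi-invariant and supported on $M^+$, then
\[
\int\phi(u^-me_Pu)=(c_P*\phi*c_P)(m).
\]

(ii) If $Q\supset P$, then $\int r_Q(u^-me_Qu)=c_P(m)$.
\end{lem}

\begin{proof}
By \eqref{e:c}, the set of $u^-$ lying in $Km_1^{-1}U(\bA)$ has volume $c_P(m_1)$. Likewise, the set of $u$ lying in $U^-(\bA)m_2^{-1}K$ has volume $c_P(m_2)$. On the product of these sets the integrand is $\phi(m_1^{-1}mm_2^{-1})$. This proves (i).

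For (ii), let $Q=M_QU_Q$ and integrate first over $U_Q^-\times U_Q$. By (i) for $Q$, what remains is the integral of $c_Q(v^-mv)$ over $(U^-\cap M_Q)\times(U\cap M_Q)$. It equals $c_P(m)$.
\end{proof}

\subsection{A cycle on the affine Grassmannian}\label{ss:gr}
For a group $J$, let $\Gr_J$ be the product over the legs of its affine Grassmannians, and let $L^nJ$ be the product of its groups of $n$-jets. We only use bounded parts of $\Gr_J$, and we take $n$ large enough for $L^nJ$ to act on them.

Put $d:=\dim\Gr_G^\mu$. The map
\[
\Gr_H=\Gr_P\times_{\Gr_M}\Gr_{P^-}\longrightarrow\Gr_G\times\Gr_G
\]
is injective, and it is a locally closed embedding on each connected component. Let $\Gamma_P^\circ\subset\Gamma_P\subset\Gr_H$ be the preimages of $\Gr_G^\mu\times\Gr_G^\mu$ and of its closure. On $\Gamma_P^\circ$ we have $\cS\boxtimes\cS^\vee=\Lambda(d)[2d]$.

\begin{lem}\label{l:small}
Let $\cZ\to L^nH\backslash\Gamma_P$ be a smooth morphism of stacks of relative dimension $\dim L^nH$, and let $\cZ^\circ$ be the preimage of $\Gamma^\circ_P$. Then $\dim\cZ^\circ\le d$. Restriction to $\cZ^\circ$ identifies morphisms $\cS\boxtimes\cS^\vee\to\omega_\cZ$ with locally finite $d$-dimensional cycles on $\cZ^\circ$ with coefficients in $\Lambda$.
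\end{lem}

\begin{proof}
Consider the part of $\Gamma_P$ lying over $\Gr_G^{\mu_1}\times\Gr_G^{\mu_2}$ and over $\Gr_M^{\mu_0}$, where $\mu_0$ is $M$-dominant. Apply the dimension formula for semi-infinite orbits \cite[Theorem~3.2]{MV}. Over a point of $\Gr_M^{\mu_0}$, the fiber in $\Gr_P$ has dimension at most $\langle\rho,\mu_1+\mu_0\rangle-\dim\Gr_M^{\mu_0}$. The fiber in $\Gr_{P^-}$ has dimension at most $\langle\rho,\mu_2-\mu_0\rangle$. So this part of $\Gamma_P$, and its preimage in $\cZ$, have dimension at most $\langle\rho,\mu_1+\mu_2\rangle$.

If $(\mu_1,\mu_2)\ne(\mu,\mu)$, the stalks of $\cS\boxtimes\cS^\vee$ there lie in degrees at most $-2\langle\rho,\mu_1+\mu_2\rangle-2$, by the support condition and parity. Hence $H^j_c(\cZ\setminus\cZ^\circ,\cS\boxtimes\cS^\vee)=0$ for $j\ge-1$. So $H^0_c(\cZ,\cS\boxtimes\cS^\vee)=H^{2d}_c(\cZ^\circ,\Lambda(d))$. Now take duals.
\end{proof}

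\subsubsection{}\label{sss:eta}
Consider the limit, as $\epsilon\to0$, of the graph of $\theta(\epsilon)$. It is a $d$-dimensional cycle on $\Gr_G^\mu\times\Gr_G^\mu$. For a $d$-dimensional component $Z$ of $\Gamma_P^\circ$, let $m_Z$ be the coefficient of its closure in this limit. Put
\[
\eta_P:=\sum_Z m_Z[Z].
\]
This cycle is invariant under the connected group $L^nH$.

Let $\cS_P$ be the complex on $\Gr_M$ obtained from $\cS$ by $*$-pullback to $\Gr_P$ and $!$-pushforward. Define $\cS^\vee_{P^-}$ similarly. By Lemma~\ref{l:small} and the K\"unneth formula, $\eta_P$ defines an equivariant pairing
\begin{equation}\label{e:braden}
\cS_P\otimes\cS^\vee_{P^-}\longrightarrow\omega_{\Gr_M}.
\end{equation}
Up to shifts and twists, $\cS_P$ is the Satake complex of $V|_{\check M^I}$. The pairing \eqref{e:braden} is the specialization map by which Drinfeld and Gaitsgory \cite{DG1} prove Braden's theorem (see also \cite{FKM}), so it identifies $\cS^\vee_{P^-}$ with the Verdier dual of $\cS_P$. Our proofs use only its definition.

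\subsection{The constant term}\label{ss:CT}
Let $\Sht_P$ and $\Sht_M$ be the stacks of $P$- and $M$-shtukas, with the bounds induced from $G$. They are disjoint unions of substacks $\Sht_P^\nu$ and $\Sht_M^\nu$ indexed by the degree $\nu\in\pi_1(M)$. We need three known facts.

(a) For $J=G,P,M$, the position of $E$ relative to $E'=\Fr E$ defines a smooth morphism $\Sht_J\to L^nJ\backslash\Gr_J$ of relative dimension $\dim L^nJ$; see \cite[Sect.~2]{L} and \cite{X}.

(b) The morphism
\[
\Sht_P\longrightarrow\widetilde{\Sht}_P:=\Sht_M\times_{L^nM\backslash\Gr_M}(L^nP\backslash\Gr_P)
\]
is smooth of relative dimension $\dim L^nU$; see \cite[Sect.~3]{X}.

(c) Since the legs are generic, $\Sht_P^\nu\to\Sht$ is proper; see \cite[Proposition~5.7]{V1} and \cite[Sect.~3]{X}.

By (c) we can pull back compactly supported classes to $\Sht_P^\nu$. We then apply the trace map of (b) and push forward to $\Sht_M$. The shift coming from the trace cancels the one coming from the quotient by $L^nU$. We get
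\[
\CT_P:\cA_V\longrightarrow\prod_\nu H^*_c(\Sht_M^\nu,\cS_P).
\]
This is Xue's constant term. For $I=\emptyset$ it sums a function over the fibers of $\Bun_P(k)\to\Bun_M(k)$, regarded as groupoids; this fixes our normalization. The map $\CT_{P^-}$ on $\cA'_V$ is defined in the same way. By (a), the pairing \eqref{e:braden} pulls back to $\Sht_M$, and $\langle\ ,\ \rangle_M$ denotes its integral.

\section{The form $\B$ and the cycles $\cZ_{P,\lambda}$}\label{s:cycles}

\subsection{The cycles}
On the formal disc at a closed point $v\in X$, an $M$-shtuka is pro-\'etale locally trivial, by Lang's theorem. So an isomorphism of two $M$-shtukas away from finitely many closed points of $X$, which we call an \emph{isogeny}, has a type in $K_M\backslash M(\bA)/K_M$. Let $\cT_\lambda$ classify pairs of $M$-shtukas with an isogeny of type $\lambda$ from the second to the first. This is the usual Hecke correspondence, finite \'etale over each factor. The operator $T_\lambda$ is pullback from the first factor followed by pushforward to the second.

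Define
\[
\cZ_{P,\lambda}:=\Sht_P\times_{\Sht_M}\cT_\lambda\times_{\Sht_M}\Sht_{P^-}.
\]
Define $\widetilde\cZ$ in the same way, using $\widetilde{\Sht}_P$ and $\widetilde{\Sht}_{P^-}$. An isogeny is an isomorphism near the legs, so
\[
\widetilde\cZ=\cT_\lambda\times_{L^nM\backslash\Gr_M}(L^nH\backslash\Gamma_P).
\]
By Subsect.~\ref{ss:CT}(a,b), both morphisms
\begin{equation}\label{e:twosteps}
\cZ_{P,\lambda}\longrightarrow\widetilde\cZ\longrightarrow L^nH\backslash\Gamma_P
\end{equation}
are smooth, and their composition has relative dimension $\dim L^nH$. Let $[\cZ_{P,\lambda}]$ be the pullback of $\eta_P$. By Lemma~\ref{l:small} we regard it as a morphism $\cS\boxtimes\cS^\vee\to\omega$.

\begin{lem}\label{l:finite}
The morphism $\bigsqcup_{\lambda\subset M^+}\cZ_{P,\lambda}\to\Sht\times\Sht$ is proper. Only finitely many pairs $(\lambda,\nu)$ occur over a given quasi-compact open substack.
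\end{lem}

\begin{proof}
For fixed $\lambda$ and $\nu$, properness follows from Subsect.~\ref{ss:CT}(c) and the finiteness of $\cT_\lambda\to\Sht_M\times\Sht_M$.

Let $\chi$ be a $G$-dominant character of $M$. It gives line bundles $L_1,L_2$ attached to the two $M$-bundles. The first is a subbundle of a vector bundle associated with the first $G$-bundle, and the second is a quotient of one associated with the second $G$-bundle. So over a quasi-compact substack, $\deg L_1$ is bounded above and $\deg L_2$ is bounded below. Since $\lambda\subset M^+$, there is a nonzero map $L_2\to L_1$, whose divisor is that of $\chi(\lambda)$. This bounds $\nu$ and the degree of $\lambda$. Now use Subsect.~\ref{ss:r}.
\end{proof}

\subsection{A formula for $\B$}

\begin{prop}\label{p:CT}
For $\lambda\subset M^+$ one has
\[
\langle T_\lambda\CT_Pf_1,\CT_{P^-}f_2\rangle_M=\int_{[\cZ_{P,\lambda}]}f_1\boxtimes f_2 .
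\]
The sum \eqref{e:B} is finite, and \eqref{e:cycle} implies \eqref{e:main}.
\end{prop}

\begin{proof}
Work with one $\nu$ at a time. Smooth pullback of a morphism to $\omega$ is transpose to the trace map. So the right-hand side is obtained by applying the trace map of $\cZ_{P,\lambda}\to\widetilde\cZ$ and then integrating against the pullback of $\eta_P$ to $\widetilde\cZ$.

The morphism $\cZ_{P,\lambda}\to\widetilde\cZ$ is the product over $\cT_\lambda$ of the morphisms of Subsect.~\ref{ss:CT}(b) for $P$ and $P^-$. Its trace map is therefore the tensor product of their trace maps. By the K\"unneth formula, it sends $f_1\boxtimes f_2$ to the cup product of the pullbacks of $\CT_Pf_1$ and $\CT_{P^-}f_2$ in $H^*_c(\cT_\lambda,\cS_P\otimes\cS^\vee_{P^-})$. By base change, integration against $\eta_P$ is integration of \eqref{e:braden} over $\cT_\lambda$. This proves the formula. The rest follows from Lemma~\ref{l:finite}.
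\end{proof}

\section{Traces of cohomological correspondences}\label{s:traces}

The material of this section is known; compare \cite{V2,FYZ}. We indicate the proofs of the two lemmas because we need coefficients on the correspondence.

\subsection{The definition}\label{ss:trace}
Let $\cY$ be an algebraic stack with affine diagonal, locally of finite type over $k$, and let $\cK$ be a constructible complex on it, also defined over $k$. Let $h_1,h_2:C\to\cY$ be representable morphisms of finite type over $\Omega$, and let $\cN$ be a constructible complex on $C$. A \emph{cohomological correspondence} is a morphism $u:h_{2!}(h_1^*\cK\otimes\cN)\to\cK$. By adjunction and the K\"unneth formula, it is the same as a morphism
\begin{equation}\label{e:kernel}
(h_1,h_2)_!\,\cN\longrightarrow\bD\cK\boxtimes\cK .
\end{equation}
Let $\Fix(C)$ be the pullback of $C$ along the graph $(\id,\Fr):\cY\to\cY\times\cY$. Restrict \eqref{e:kernel} to the graph and compose with
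\[
\bD\cK\otimes\Fr^*\cK\simeq\bD\cK\otimes\cK\longrightarrow\omega_\cY.
\]
By base change and adjunction we get a morphism
\[
\tr(u):\cN|_{\Fix(C)}\longrightarrow\omega_{\Fix(C)}.
\]
By construction, it is functorial in $\cN$ and compatible with \'etale localization on $C$. If $\cY$ and $C$ are schemes and $\cN=\Lambda$, it is the usual Lefschetz--Verdier trace for the correspondence $(\Fr\circ h_1,h_2)$.

\begin{rem}\label{r:family}
Suppose that $C$ is a family of correspondences over $X^I$. Then \eqref{e:kernel} becomes a morphism to $\bD\cK\boxtimes\cK\boxtimes\Lambda_{X^I}$. The same construction gives a morphism from $\cN|_{\Fix(C)}$ to the dualizing complex relative to $X^I$.
\end{rem}

\subsection{Direct and inverse images}

\subsubsection{}\label{sss:push}
Let $f:\cY\to\cY'$ and $g:C\to C'$ form a morphism of correspondences, with $f$ representable, of finite type, and defined over $k$. Suppose that $h_2$ and $h'_2$ are proper and that $\cN=g^*\cN'$. Define $f_*u$ to be the composition
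\[
h'_{2*}(h_1'^*f_*\cK\otimes\cN')\longrightarrow f_*h_{2*}(h_1^*\cK\otimes\cN)\longrightarrow f_*\cK,
\]
where the first arrow comes from $\id\to g_*g^*$ and $f^*f_*\to\id$. This operation is transitive in $f$. The morphism \eqref{e:u} is $\Delta_*u_0$, so $b=\tr(\Delta_*u_0)$.

\begin{lem}\label{l:push}
If $f$ is proper, then $\Fix(C)\to\Fix(C')$ is proper and $\tr(f_*u)$ is the direct image of $\tr(u)$.
\end{lem}

\begin{proof}
The morphism $g$ is proper, and $\Fix(C)$ is closed in $C\times_{C'}\Fix(C')$. In the form \eqref{e:kernel}, $f_*u$ is obtained by applying $(f\times f)_*$ to $u$ and composing with $\cN'\to g_*\cN$. The evaluation map for $f_*\cK$ is
\[
f_*\bD\cK\otimes f_*\cK\to f_*(\bD\cK\otimes\cK)\to f_*\omega_\cY\to\omega_{\cY'}.
\]
Using the Frobenius structure of $\cK$, its first arrow is the value on $\bD\cK\boxtimes\cK$ of the natural transformation $(\id,\Fr)^*(f\times f)_*\to f_*(\id,\Fr)^*$. Apply the naturality of this transformation to \eqref{e:kernel}.
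\end{proof}

\begin{lem}\label{l:lang}
Let $J$ be a smooth connected affine group and $p:\cY'\to\cY$ a $J$-torsor, both over $k$. Suppose given an isomorphism of torsors $h_1^*\cY'\simeq h_2^*\cY'=:C'$. Then $\Fix(C')\to\Fix(C)$ is a $J(k)$-torsor, and $\tr(p^*u)$ is the pullback of $\tr(u)$.
\end{lem}

\begin{proof}
Let $e=\dim J$. We have $C\times_{\cY\times\cY}(\cY'\times\cY')=C'\times J$ and $\bD p^*\cK=p^*\bD\cK(e)[2e]$. In the form \eqref{e:kernel}, $p^*u$ is the product of $(p\times p)^*u$ and the local cohomology class of $C'\times\{1\}$.

Over the graph of Frobenius, $C'\times J$ becomes $\Fix(C)\times_\cY\cY'$. On each fiber over $\Fix(C)$, the projection to $J$ is a Lang map, so it is finite \'etale. The preimage of $1$ is $\Fix(C')$. This proves the first claim, and shows that the class of $C'\times\{1\}$ restricts to the class of $\Fix(C')$. Hence $\tr(p^*u)$ is the smooth pullback of $\tr(u)$ cut by this class, which is the \'etale pullback of $\tr(u)$.
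\end{proof}

\subsection{Varshavsky's theorem}
Let $\cY=Y$ and $C$ be separated schemes of finite type, and let $\cN=\Lambda$. Put $c_1:=\Fr\circ h_1$ and $c_2:=h_2$. Let $z\in\Fix(C)(\Omega)$ and $y:=c_2(z)$, and assume that $c_2$ is quasi-finite. Then $u$ and the Frobenius structure induce an endomorphism $u_z$ of the stalk $\cK_y$. The following is the case of \cite[Theorem~2.1.3]{V2} in which the closed subscheme is supported at a point.

\begin{thm}\label{t:var}
Suppose that there are an $\fm_y$-primary ideal $\mathfrak i$ and an integer $e\ge1$ such that in $\mathcal O_{C,z}$ one has
\[
c_1^*\mathfrak i\subset c_2^*\mathfrak i,\qquad (c_1^*\mathfrak i)^e\subset(c_2^*\mathfrak i)^{e+1}.
\]
Then $z$ is isolated in $\Fix(C)$, and the value of $\tr(u)$ at $z$ is the trace of $u_z$.
\end{thm}

\begin{rem}\label{r:nolegs}
Take $C=Y$ and $\mathfrak i=\fm_y$. Using level structures and Lemma~\ref{l:lang}, we see that for $I=\emptyset$ the class $b$ is the trace function of $\Delta_*\Lambda$.
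\end{rem}

\section{The compactified diagonal}\label{s:stalks}

\subsection{The stacks $\cM$ and $\cW_P$}
Let $\cM$ classify triples $(E_1,E_2,\varphi)$, where $E_1,E_2$ are $G$-bundles and $\varphi$ is a section of the associated $\fX$-bundle which lies generically in $\fX^\bullet$. It is quasi-affine of finite type over $\Bun_G\times\Bun_G$. It maps to $S$, because $S$ is affine and $X$ is projective.

For a stack $W$ over $S$, we write $\jmath:W\times_ST\to W$ for the projection and put
\[
\Psi:=\jmath_*\Lambda .
\]
Since $\cM\times_ST=\Bun_G\times T$, the diagonal factors as
\begin{equation}\label{e:factor}
\Bun_G\xrightarrow{\ \bar\jmath\ }\cM/T\xrightarrow{\ \bar\Delta\ }\Bun_G\times\Bun_G .
\end{equation}
The pullback of $\bar\jmath_*\Lambda$ to $\cM$ is $\Psi$. The morphism $\bar\Delta$ is representable and proper. This is known for the Drinfeld--Lafforgue--Vinberg compactification (\cite[Appendix~C]{W}, \cite{FKM}), and $\cM/T$ is finite over that compactification.

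Schieder's local model $\cW_P$ is defined like $\cM$, but $E_1$ is a $P^-$-bundle, $E_2$ is a $P$-bundle, and $\varphi$ must lie generically in $\fX^P$. By a \emph{chart} we mean a $k$-scheme of finite type with a smooth morphism to $\cM$ or to some $\cW_P$. Every $k$-point of these stacks lifts to a $k$-point of a chart. The \emph{defect set} of a point is the finite subset of the curve where $\varphi$ leaves $\fX^\bullet$ (for $\cM$) or $\fX^P$ (for $\cW_P$).

\subsection{Canonical identification of stalks}

\subsubsection{}
Fix $s\in S(k)$, a nonempty finite set $\Sigma$ of closed points of $X$, and $\gamma\in\fX_s(O_\Sigma)$, where $O_\Sigma=\prod_{v\in\Sigma}O_v$. We view $\gamma$ as a triple on $\Spec O_\Sigma$ with trivial bundles.

A \emph{test ring} is a complete Noetherian local $\Omega$-algebra $R$ with residue field $\Omega$, with a morphism $\Spec R\to S$ sending the closed point to $s$. A \emph{deformation} of $\gamma$ over $R$ is a compatible system of triples $(E_1,E_2,\varphi)$ over the rings $O_\Sigma\hat\otimes(R/\fm^j)$, lying over the given map to $S$ and identified with $\gamma$ for $j=1$.

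A deformation $\xi$ over $R$ is \emph{versal} if it has the usual lifting property. Namely, let $R''\to R'$ be a surjection of test rings and $\xi''$ a deformation over $R''$. Then any homomorphism $R\to R'$, together with an isomorphism between the images of $\xi$ and $\xi''$, lifts to $R''$. It suffices to check this for Artinian rings.

\begin{lem}\label{l:versal}
Let $y$ be an $\Omega$-point of a chart $W$ whose defect set lies over $\Sigma$. Suppose that its restriction to the discs at $\Sigma$ is identified with $\gamma$. Then the induced deformation $\xi_y$ over $\hat{\mathcal O}_{W,y}$ is versal.
\end{lem}

\begin{proof}
Suppose given a global triple over an Artinian ring $R'$, and a lift to $R''$ of its restriction to the discs. In the case of $\cW_P$, first lift the parabolic reductions on the discs, using the smoothness of the flag varieties.

By Subsect.~\ref{ss:vin}, the quotients $\fX^\bullet/(G\times G)$ and $\fX^P/(P^-\times P)$ are classifying stacks of smooth affine group schemes over $S$ and $S_P$. So on the affine curve $X\setminus\Sigma$ our triple is a torsor under such a group scheme, and it lifts to $R''$. The punctured discs are affine too, so on them the gluing isomorphism lifts. Glue by the Beauville--Laszlo theorem, and lift the result to $W$ by smoothness.
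\end{proof}

\subsubsection{}
For a test ring $R$ put
\[
\Psi(R):=\Lambda\otimes_{\mathbb Z_l}\varprojlim_j H^*(\Spec R\times_ST,\mathbb Z/l^j).
\]
By Popescu's theorem and smooth base change, the groups in this limit are unchanged by regular local homomorphisms of strictly Henselian Noetherian rings. Two consequences will be used. First, $\Psi(\hat{\mathcal O}_{W,y})$ is the cohomology of the stalk of $\Psi$ at $y$; we denote it by $\Psi_y$. Second, $\Psi(R)\to\Psi(R[[t_1,\dots,t_e]])$ is an isomorphism.

\begin{prop}\label{p:canon}
Let $\xi$ be a versal deformation over $R$, and $\xi'$ any deformation over $R'$. All homomorphisms $R\to R'$ that take $\xi$ to a deformation isomorphic to $\xi'$ induce the same map $\Psi(R)\to\Psi(R')$. This map is an isomorphism if $\xi'$ is versal.
\end{prop}

\begin{proof}
Let $\rho_1,\rho_2$ be two such homomorphisms, and put $R_1:=R'\times_\Omega R$. The homomorphisms $(\rho_1,\id)$ and $(\rho_2,\id)$ from $R$ to $R_1$ induce isomorphic deformations. Indeed, an isomorphism over $R'$ is the identity over the residue field, so it glues with the identity over $R$.

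Extend $(\rho_1,\id)$ to a surjection $R'':=R[[t_1,\dots,t_e]]\to R_1$, and let $p_1:R\to R''$ be the inclusion. Apply versality to the image of $\xi$ under $p_1$. We see that $(\rho_2,\id)$ lifts to a homomorphism $p_2:R\to R''$.

The composition $R''\to R_1\to R$ is left inverse to both $p_1$ and $p_2$. Since $\Psi(p_1)$ is an isomorphism, it follows that $\Psi(p_1)=\Psi(p_2)$. Composing with $R''\to R'$, we get $\Psi(\rho_1)=\Psi(\rho_2)$.

If $\xi'$ is versal, there are homomorphisms in both directions. By the first claim, both compositions induce the identity.
\end{proof}

\subsubsection{Compatibility with Frobenius}
Let $w$ and $y$ be points of two charts, as in Lemma~\ref{l:versal}. We obtain a canonical isomorphism $\kappa_y:\Psi_w\to\Psi_y$.

Suppose that $w$ and its identification with $\gamma$ are defined over $k$. Since $\gamma$ is defined over $k$, the point $\Fr(y)$ inherits an identification with $\gamma$ from $y$. We claim that
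\begin{equation}\label{e:frob}
\Fr^*\circ\,\kappa_{\Fr(y)}=\kappa_y\circ\Fr^* .
\end{equation}
Let $\rho$ and $\rho'$ be maps from the formal neighborhoods of $y$ and $\Fr(y)$ to that of $w$ which induce $\xi_y$ and $\xi_{\Fr(y)}$. Then $\Fr\circ\rho$ and $\rho'\circ\Fr$ both induce the Frobenius pullback of $\xi_y$. Apply Proposition~\ref{p:canon} to $\hat{\mathcal O}_y$, with its map to $S$ composed with $\Fr$, and then pull back by the Frobenius of $T$. This gives \eqref{e:frob}.

\subsection{Traces at rational points}
A $k$-point of a chart over $s$ determines a class in $K\backslash\fX^\bullet_s(\bA)/K$ lying in $\fX_s(O)$. Every such class comes from $\cM(k)$, since $\fX_s^\bullet(\bA)=G(\bA)\sigma(s)G(\bA)$. By \eqref{e:frob}, applied with $\Sigma$ large, the trace of Frobenius on the stalk of $\Psi$ depends only on this class. We get a function $\psi$ on $\bigsqcup_{s\in S(k)}\fX^\bullet_s(\bA)$, which we set equal to $0$ outside $\fX(O)$. It is invariant under $K\times K$ and under $T(k)$.

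\begin{prop}[Schieder, Wang]\label{p:stalk}
On $\bX_P(\bA)$ one has $\psi=(1-q)^{a_P}r_P$.
\end{prop}

\begin{proof}
Over the open orbit of $S$, the map $\jmath$ is an $A_G$-torsor. This settles the case $P=G$. Let $P\ne G$, and assume the statement for all larger parabolics.

Put $\sigma_\epsilon:=\sigma(\jmath(\theta(\epsilon)))$ and $\sigma_0:=e_P$. The multiplicative monoid $\bA^1$ acts on $\fX$ by $x\mapsto\sigma_\epsilon x\sigma_\epsilon$, preserving $\fX^P$. It acts compatibly on $P^-$ and on $P$, by conjugation by $\theta(\epsilon)^{-1}$ and by $\theta(\epsilon)$ respectively. So it acts on $\cW_P$ over $\Bun_M\times\Bun_M$. The morphism $\cW_P\to\Bun_M\times\Bun_M$ has finite type. It is representable, because $U^-\times U$ acts freely on $\fX^P$.

Let $\pi:\cW_P\to\cW_P^0$ be the retraction given by $\epsilon=0$, and let $\iota$ be the inclusion of $\cW_P^0$. The complex $\Psi$ is $\mathbb G_m$-equivariant. The contraction principle \cite[Sect.~3.2]{DG1}, applied over smooth affine covers of $\Bun_M\times\Bun_M$, says that $\pi_!\Psi\simeq\iota^!\Psi$. But $\cW_P^0$ lies over the orbit of $s_P$, which does not meet $\jmath(T)$. So $\iota^!\jmath_*\Lambda=0$, and hence $\pi_!\Psi=0$.

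An element $m\in M^+$ defines a $k$-point of $\cW^0_P$ over $s_P$. A $k$-point of the fiber of $\pi$ over it consists of an $s\in S(k)$ with $ss_P=s_P$ and of elements
\[
u^-\in U^-(O)\backslash U^-(\bA),\qquad u\in U(\bA)/U(O)
\]
such that $u^-m\,\sigma(s)u$ is integral. Here $s=zs_Q$ with $Q\supset P$ and $z\in A_M(k)$, so there are $(q-1)^{a_P-a_Q}$ values of $s$ for each $Q$. They contribute equally, since $\sigma(zs_Q)=z\star z^{-1}e_Q$. The Grothendieck trace formula now gives
\[
\sum_{Q\supset P}(q-1)^{a_P-a_Q}\int\psi(u^-me_Qu)\,du^-du=0 .
\]
By induction and Lemma~\ref{l:radon}(ii), the term for $Q\ne P$ equals $(-1)^{a_Q}(q-1)^{a_P}c_P(m)$. Since $\sum_{Q\supset P}(-1)^{a_Q}=0$, the term for $P$ equals $(1-q)^{a_P}c_P(m)$. By Lemma~\ref{l:radon}(i), this means that $c_P*\psi*c_P=(1-q)^{a_P}c_P$.
\end{proof}

\section{Computation of the class $b$}\label{s:proof}

\subsection{The Hecke correspondence on $\cM$}
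Let $\cC$ classify two points $(E_1,E_2,\varphi)$ and $(E'_1,E'_2,\varphi')$ of $\cM$, together with points $(E_j,E'_j,\beta_j)$ of $\Hk$ for $j=1,2$ which identify $\varphi$ with $\varphi'$ away from the legs. The projections $h_1,h_2:\cC\to\cM$ are morphisms over $S$. The morphism $h_2$ is proper, because regularity of $\varphi$ at the legs is a closed condition. Moreover, $\cC\times_ST=\Hk\times T$.

Thus \eqref{e:factor} extends to morphisms of correspondences $\Hk\to\cC/T\to\Hk\times\Hk$, and $\Delta_*u_0=\bar\Delta_*(\bar\jmath_*u_0)$. Let $\bar u$ be the pullback of $\bar\jmath_*u_0$ to $\cM$. It is adjoint to
\begin{equation}\label{e:ubar}
h_1^*\Psi\otimes(\cS\boxtimes\cS^\vee)\longrightarrow\jmath_*(\cS\otimes\cS^\vee)\longrightarrow\jmath_*h_2^!\Lambda=h_2^!\Psi .
\end{equation}

The stack $\Fix(\cC)$ maps to the finite reduced scheme $S(k)$. Let $\Fix_P$ be its fiber over $s_P$. By Lang's theorem,
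\[
\Fix(\cC/T)=\Fix(\cC)/T(k)=\bigsqcup_P\Fix_P/A_M(k).
\]
So Lemmas~\ref{l:push} and \ref{l:lang} show that $b$ is the direct image of
\begin{equation}\label{e:sum}
\sum_P(q-1)^{-a_P}\tr(\bar u)|_{\Fix_P}.
\end{equation}

\subsection{The fixed points}
A point of $\cZ_{P,\lambda}$ gives an $H$-structure on $(E_1,E_2)$ away from the support of $\lambda$, that is, a section $\varphi$ of the $\bX_P$-bundle there. If $\lambda\subset M^+$, it extends to a section of the $\fX$-bundle. We get a morphism
\begin{equation}\label{e:fix}
\bigsqcup_{\lambda\subset M^+}\cZ_{P,\lambda}\longrightarrow\Fix_P .
\end{equation}

\begin{lem}\label{l:fix}
The defect set of any point of $\Fix_P$ lies over closed points of $X$. The morphism \eqref{e:fix} is proper and is an equivalence on points with values in any separably closed field. So it is a universal homeomorphism, birational on reduced irreducible components.
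\end{lem}

\begin{proof}
Let $D$ be the defect set of $\varphi$, viewed as a finite set of geometric points of $X$. The defect set of $\varphi'=\Fr\varphi$ is $\Fr(D)$. So $D$ and $\Fr(D)$ agree away from the legs. If $D$ met an infinite Frobenius orbit, then $D$ and $\Fr(D)$ would differ at two or more points of that orbit. But an orbit contains at most one leg, because the legs are generic. So $D$ consists of periodic points, which proves the first claim.

Now take a point with values in a separably closed field. Away from $D$, the section $\varphi$ gives reductions of $E_1$ to $P$ and of $E_2$ to $P^-$, and an isomorphism of their $M$-bundles. The reductions extend uniquely to the whole curve. All these data are compatible with $\beta_1,\beta_2$. So we get a $P$-shtuka, a $P^-$-shtuka, and an isogeny, whose type lies in $M^+$ because $\varphi$ is regular. This construction is inverse to \eqref{e:fix}. Properness follows from Lemma~\ref{l:finite}.
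\end{proof}

\subsection{The local terms}
By Lemmas~\ref{l:fix} and \ref{l:small}, $\tr(\bar u)|_{\Fix_P}$ is a $d$-dimensional cycle on $\bigsqcup_\lambda\cZ^\circ_{P,\lambda}$.

\begin{prop}\label{p:local}
Consider a $d$-dimensional irreducible component of $\cZ_{P,\lambda}^\circ$, and let $Z$ be the corresponding component of $\Gamma_P^\circ$. Its coefficient in $\tr(\bar u)$ equals $m_Z(1-q)^{a_P}r_P(\lambda)$.
\end{prop}

\begin{proof}
Let $z$ be a general $\Omega$-point of the component, and put $s:=s_P$. Add level structures on $E_1$ and $E_2$ along a large finite $k$-subscheme of $X$. The $\beta_j$ transport them, since this subscheme misses the legs. By Lemma~\ref{l:lang}, we may therefore replace $\cM$ by an affine chart $Y$, and $\cC$ by a scheme $C$. Put $y_1:=h_1(z)$ and $y:=h_2(z)=\Fr(y_1)$. We are free to replace $C$ by an \'etale neighborhood of $z$.

\medskip\noindent\emph{Step 1: the local structure of $C$.}
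By Lemma~\ref{l:fix}, near $z$ both $\varphi$ and $\varphi'$ are nondegenerate at the legs. Also $\beta_1$ and $\beta_2$ have type exactly $\mu$ there. Let
\[
\Gamma\subset S\times\Gr_G^\mu\times\Gr_G^\mu
\]
be the locally closed subscheme of triples $(s',g_1,g_2)$ such that $g_1^{-1}\sigma(s')g_2$ is an arc in $\fX^\bullet$. By Subsect.~\ref{ss:vin}(b), \'etale locally on $Y$ we can trivialize $E'_1,E'_2$ on the discs at the legs so that $\varphi'$ becomes $\sigma$. So we may assume that there is an \'etale morphism $C\to Y\times_S\Gamma$ whose first component is $h_2$.

For $a\in T$, the fiber of $\Gamma$ over $\jmath(a)$ is the graph of $a$; thus $\Gamma$ is smooth of relative dimension $d$ over the open orbit. The fiber $\Gamma_s$ is, as a set, the image of $\Gamma_P^\circ$. Since $z$ is general and \eqref{e:twosteps} is smooth, the image $g$ of $z$ in $\Gamma$ is a smooth point of $(\Gamma_s)_{red}$, lying on $Z$.

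Choose functions $t=(t_1,\dots,t_d)$ on $\Gr_G^\mu\times\Gr_G^\mu$ which are local coordinates on $(\Gamma_s)_{red}$ centered at $g$. The Henselization of $\Gamma\cap\{t=0\}$ at $g$ is finite over the Henselization of $S$ at $s$. It is flat over the open orbit, being a finite complete intersection in a smooth scheme there. Its degree over the open orbit is constant, because $S$ is normal. Restricting to the curve $\epsilon\mapsto\jmath(\theta(\epsilon))$, we see that this degree is the intersection number at $g$ of $\{t=0\}$ with the limit cycle of Subsect.~\ref{sss:eta}. So it equals $m_Z$.

\medskip\noindent\emph{Step 2: cutting down.}
Put $c_1=\Fr\circ h_1$ and $c_2=h_2$. In $\mathcal O_{C,z}$, let $\fn$ be the maximal ideal, $\mathfrak a$ the ideal generated by $\fm_s$, and $\fj$ the ideal of the preimage of $(\Gamma_s)_{red}$. For some $N\ge1$ we have
\begin{equation}\label{e:ideals}
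\fn=c_2^*\fm_y+\fj+(t),\qquad \fj^N\subset\mathfrak a,\qquad c_1^*\fm_y\subset\fn^2,\qquad c_1^*\fm_s\subset\mathfrak a^2 .
\end{equation}
The last two inclusions hold because $c_1$ factors through Frobenius, $s$ is rational, and $h_1$ is a morphism over $S$.

On $\Fix(C)$ we have $\mathfrak a=0$ and $c_1=c_2$. So by \eqref{e:ideals} and Nakayama's lemma, $t$ generates the maximal ideal of $\Fix(C)_{red}$ at $z$. This scheme has dimension $d$ at $z$. Hence it is smooth there, with coordinates $t$.

Let $C':=\{t=0\}\subset C$. The class of the origin in $\bA^d$ pulls back to a morphism $\Lambda_{C'}\to\Lambda_C(d)[2d]=\cS\boxtimes\cS^\vee$. Composing it with $\bar u$, we get a cohomological correspondence $u'$ on $C'$ with $\cN=\Lambda$. The trace is functorial in $\cN$, so the coefficient we are looking for is the value of $\tr(u')$ at $z$. After shrinking $C$, the map $c_2:C'\to Y$ is quasi-finite.

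\medskip\noindent\emph{Step 3: contraction.}
The map $c_2:C'\to Y$ may be highly ramified, so we cannot in general take $\mathfrak i=\fm_y$ in Theorem~\ref{t:var}. We take
\[
\mathfrak i:=\fm_s\mathcal O_{Y,y}+\fm_y^N .
\]
Work in $\mathcal O_{C',z}$ and put $\fb:=c_2^*\mathfrak i$. There $\fn=c_2^*\fm_y+\fj$, and the $N$-th powers of both summands lie in $\fb$. Hence $\fn^{(e+1)N}\subset\fb^e$ for all $e$. By \eqref{e:ideals},
\[
c_1^*\mathfrak i\subset\fb^2+\fn^{2N}\subset\fb,\qquad
(c_1^*\mathfrak i)^2\subset\fb^4+\fb^2\fn^{2N}+\fn^{4N}\subset\fb^3 .
\]
By Theorem~\ref{t:var}, our coefficient is the trace of $u'_z$ on $\Psi_y$.

\medskip\noindent\emph{Step 4: the map on the stalk.}
By \eqref{e:ubar}, $u'_z$ is the composition
\[
\Psi_y\xrightarrow{\ \Fr^*\ }\Psi_{y_1}\xrightarrow{\ h_1^*\ }\Psi(\hat{\mathcal O}_{C',z})\xrightarrow{\ h_{2*}\ }\Psi_y .
\]
Here $h_{2*}$ is defined by the relative fundamental class of $C\times_ST$ over $Y\times_ST$, cut by $t=0$. So it is the trace map of the morphism of Henselizations $C'_{(z)}\to Y_{(y)}$ after base change to $T$. By Step~1 this base change is finite flat of degree $m_Z$. Therefore $h_{2*}h_2^*=m_Z$.

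Choose $\Sigma$ containing the support of $\lambda$. By Lang's theorem, we can trivialize $E_1$ and $E_2$ on the discs at $\Sigma$ so that $\beta_1$ and $\beta_2$ become the identity. Then $\varphi$ becomes Frobenius invariant there. So it is an element $\gamma\in\fX_s(O_\Sigma)$, of type $\lambda$. This identifies the restriction of $y_1$ to the discs with $\gamma$. The point $y$ inherits two identifications with $\gamma$, one through the $\beta_j$ and one through Frobenius, and by our choice they coincide.

Choose a $k$-point $w$ of a chart of $\cM$ with adelic class $\lambda$, and identify its restriction to the discs with $\gamma$ over $k$. The $\beta_j$ are isomorphisms near $\Sigma$, so $h_1^*\xi_{y_1}\simeq h_2^*\xi_y$ over $\hat{\mathcal O}_{C',z}$. By Proposition~\ref{p:canon}, $h_1^*\kappa_{y_1}=h_2^*\kappa_y$. Combining this with \eqref{e:frob}, we get
\[
u'_z\,\kappa_y=h_{2*}h_1^*\,\kappa_{y_1}\Fr^*=h_{2*}h_2^*\,\kappa_y\Fr^*=m_Z\,\kappa_y\Fr^* .
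\]
So the trace of $u'_z$ is $m_Z$ times the trace of Frobenius on $\Psi_w$. By Proposition~\ref{p:stalk}, it equals $m_Z(1-q)^{a_P}r_P(\lambda)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:end}
Proposition~\ref{p:local} says that
\[
\tr(\bar u)|_{\Fix_P}=(1-q)^{a_P}\sum_\lambda r_P(\lambda)\,[\cZ_{P,\lambda}].
\]
Substituting this into \eqref{e:sum}, we obtain \eqref{e:cycle}. Formula \eqref{e:main} follows by Proposition~\ref{p:CT}. \qed

\end{document}
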